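\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\PP{\mathsf P}
\def\one{\mathbf 1}
\def\Sh{\widehat S}
\def\LD{L_{\mathrm d}}
\def\LC{L_{\mathrm c}}
\def\eps{\varepsilon}

\begin{document}
\title[A sharp inequality for the Kaplan--Meier estimator]{Markov chain approximations and the sharp Dvoretzky--Kiefer--Wolfowitz inequality for the Kaplan--Meier estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
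We prove that the Dvoretzky--Kiefer--Wolfowitz inequality, with Massart's constants, remains valid under right censoring. For every sample size $N$, and for arbitrary lifetime and censoring laws, the uniform error of the Kaplan--Meier estimator, weighted by the censoring survival function, exceeds $\lambda/\sqrt N$ with probability at most $2e^{-2\lambda^2}$. Both constants are optimal. This settles a problem left open by Bitouz\'e, Laurent and Massart, whose bound is $2.5\,e^{-2\lambda^2+C\lambda}$. The proof approximates the model on a lattice by a skip-free continuous-time Markov chain, whose exit probabilities are controlled by means of a recursion with nonnegative coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The uniform distance between a distribution function $F$ and its empirical counterpart $F_N$ is controlled, at every sample size $N$, by the inequality of Dvoretzky, Kiefer and Wolfowitz \cite{DKW}. With the constant found by Massart \cite{Massart}, it reads:
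\begin{equation}\label{eq:DKW}
\PP\Big(\sqrt N\sup_t|F_N(t)-F(t)|>\lambda\Big)\le 2e^{-2\lambda^2},\qquad\lambda>0.
\end{equation}
Lifetimes, however, are commonly observed subject to right censoring, and then the estimator of Kaplan and Meier \cite{KM} takes the place of $1-F_N$. It is natural to ask whether \eqref{eq:DKW} survives this change.

We shall show that it does. To be specific, let $X_1,\dots,X_N$ be independent and identically distributed (i.i.d.) lifetimes in $[0,\infty)$, and let $C_1,\dots,C_N$ be i.i.d.\ censoring times in $[0,\infty]$, independent of the lifetimes. Put $S(t):=\PP(X_1>t)$ and $\Gamma(t):=\PP(C_1\ge t)$. One observes only $Z_i:=X_i\wedge C_i$ and $\delta_i:=\one(X_i\le C_i)$, and estimates $S$ by:
\begin{equation}\label{eq:KM}
\Sh(t):=\prod_{s\le t}\left(1-\frac{\#\{i:Z_i=s,\ \delta_i=1\}}{\#\{i:Z_i\ge s\}}\right),
\end{equation}
where $s$ runs over the distinct observed values. Little can be learnt about $S(t)$ when $\Gamma(t)$ is small, so the error is measured by:
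\begin{equation}\label{eq:D}
D:=\sup_{t\ge0}\Gamma(t)\,|\Sh(t)-S(t)|.
\end{equation}
In the absence of censoring, $D$ is the supremum appearing in \eqref{eq:DKW}.

The best existing bound known to us is that of Bitouz\'e, Laurent and Massart \cite{BLM}. With $G$ denoting the distribution function of $C_1$, they proved that, for some absolute constant $C$:
\begin{equation}\label{eq:BLM}
\PP\Big(\sqrt N\sup_t\,(1-G(t))|\Sh(t)-S(t)|>\lambda\Big)\le 2.5\,e^{-2\lambda^2+C\lambda}.
\end{equation}
Their argument, which combines the Duhamel equation with empirical process theory, (i)~leaves $C$ unspecified; (ii)~loses a factor which is unbounded in $\lambda$; and hence (iii)~does not return \eqref{eq:DKW} when there is no censoring. Whether these losses are necessary was left open. Wellner \cite{Wellner} subsequently studied the constant $C$ and provided numerical evidence on the question.

Our approach is different, and takes the idea of a lattice approximation from Mijatovi\'c, Vidmar and Jacka \cite{MVJ}. In order to compute the scale functions of a spectrally negative L\'evy process, these authors replace the process by a skip-free continuous-time chain on a lattice, solve the exit problem of the chain by a recursion with nonnegative coefficients, and let the mesh tend to zero. Our proof has three analogous steps. Rounding the data to a lattice turns $\{D>\eps\}$ into a two-sided exit event for a chain, in which the number of individuals at risk falls by one at a time. The nonnegativity of the associated recursion, which in \cite{MVJ} secures numerical stability, here yields a comparison between scale functions. This comparison measures the effect of censoring on the exit probability.

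\subsection{Overview of main results}
The main result is the following.

\begin{theorem}\label{thm:main}
For all laws of $X_1$ and $C_1$, all $N\ge1$ and all $\lambda>0$:
\[
\PP\big(\sqrt N\,D>\lambda\big)\le2e^{-2\lambda^2}.
\]
Neither the factor $2$ in front of the exponential, nor the factor $2$ in the exponent, can be improved.
\end{theorem}

\begin{remark}
(1) Since $\Gamma(t)=1-G(t-)\ge1-G(t)$, it follows that \eqref{eq:BLM} holds with $C=0$ and with $2$ in place of $2.5$. No continuity is assumed, and the two laws may have common atoms.

\noindent (2) The theorem does not result from comparing each one-sided error with its uncensored counterpart. Censoring can make a large overestimate of $S$ more likely (Example~\ref{ex:increase}). Accordingly, the two directions of error are treated jointly, as explained in Subsection~\ref{sub:method}.

\noindent (3) The convention adopted for $\Sh$ beyond the largest observation is immaterial (Subsection~\ref{sub:concluding}).

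\noindent (4) For a confidence band which requires no knowledge of $\Gamma$, see Example~\ref{ex:band}.
\end{remark}

\subsection{Overview of the literature}
For the large sample theory of $\Sh$ we refer to \cite{BC,Gill}, and for asymptotic confidence bands to \cite{HW}. Exponential bounds on intervals where the probability of being at risk stays away from zero go back to F\"oldes and Rejt\H{o} \cite{FR}. Results on the whole line, including \eqref{eq:BLM}, are reviewed in \cite{Wellner}.

Several of our tools come from the uncensored theory. Parts (i) and (ii) of Proposition~\ref{prop:W} are classical formulae for the crossing of a line by an empirical distribution function \cite{Daniels,BT,Dempster}. The ratio argument in Proposition~\ref{prop:comparison} is a standard device of total positivity \cite{Karlin}. The martingale behind the function $A$ of Subsection~\ref{sub:A}, and its combination with Pinsker's inequality, are those of Reeve's short proof of \eqref{eq:DKW} \cite{Reeve}. Finally, resolving ties by stretching the time axis is familiar in survival analysis, see e.g.\ \cite{MR}. We prove what we need of these facts. From \cite{MVJ} we take the idea of a lattice approximation, but no theorem.

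\subsection{Organisation of the remainder of the paper}
The approximating chain is constructed in Section~\ref{sec:setting}, and its scale functions are studied in Section~\ref{sec:scale}. Section~\ref{sec:convergence} passes to the limit in the mesh. The exit probability of the chain is estimated in Section~\ref{sec:exit}, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:illustrations} offers examples and some closing comments, while Appendix~\ref{app} proves three elementary lemmas stated in Subsection~\ref{sub:aux}.

\section{Setting and general notation}\label{sec:setting}
Throughout, $N\ge1$ and $\eps:=\lambda/\sqrt N$ are fixed. As $D\le1$, we may assume that $\eps<1$, and we put $\rho:=1/\eps>1$.

\subsection{The approximation}\label{sub:approx}
For $h>0$ let $X_i^h:=h\lceil X_i/h\rceil$ and $C_i^h:=h\lceil C_i/h\rceil$, infinite values being left unchanged. Denote by $\Sh^h$ and $D^h$ the quantities \eqref{eq:KM} and \eqref{eq:D} of the rounded model. Writing $S_k:=\PP(X_1>kh)$ and $\Gamma_k:=\PP(C_1>kh)$ for integers $k\ge-1$, we have:
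\begin{equation}\label{eq:Dh}
D^h=\sup_{k\ge0}\Gamma_{k-1}\,|\Sh^h(kh)-S_k|.
\end{equation}
Many individuals may leave at the same lattice point. To restore the skip-free property, we embed the rounded model into continuous time.

\begin{definition}\label{def:chain}
Let $[0,\infty)$ be partitioned into consecutive deterministic intervals, finitely many in any bounded set, each labelled as a \emph{death phase} or as a \emph{censoring phase}. The associated \emph{risk chain} $\Xi=(n,u,v)$ is the right-continuous process which starts from $(N,\rho,\rho)$ and evolves as follows.
\begin{enumerate}[(i)]
\item In a death phase, $\dot u=0$ and $\dot v=-v$, and at rate $n$ there is a jump to $(n-1,u-u/n,v)$.
\item In a censoring phase, $\dot u=-u$ and $\dot v=-v$, and at rate $n$ there is a jump to $(n-1,u,v)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:embedding}
For each $h>0$ there is a risk chain such that:
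\[
\PP(D^h>\eps)\le\PP(|u_s-v_s|\ge1\text{ for some }s\ge0).
\]
\end{proposition}

\begin{proof}
For $k=0,1,\dots$ in turn, lay down a death phase of length $\log(S_{k-1}/S_k)$, followed by a censoring phase of length $\log(\Gamma_{k-1}/\Gamma_k)$. If some phase is infinitely long, omit those after it. The total length is infinite, since $S_k\to0$.

Let the $N$ individuals leave at independent unit exponential times. Record the observation $(kh,1)$ (resp.\ $(kh,0)$) for one who leaves during the $k$-th death (resp.\ censoring) phase. These two events have probabilities $\Gamma_{k-1}(S_{k-1}-S_k)$ and $S_k(\Gamma_{k-1}-\Gamma_k)$, so the recorded observations have the law of the rounded ones.

Let $n$ count the individuals still present, and let $u$ and $v$ evolve as in Definition~\ref{def:chain}. If $d\ge1$ out of $r$ individuals leave in a death phase, then $u$ is multiplied by $\prod_{j<d}(1-1/(r-j))=1-d/r$. Hence at the end of the $k$-th death phase (in the limit, if the phase is infinite):
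\[
u=\rho\,\Gamma_{k-1}\Sh^h(kh)\qquad\text{and}\qquad v=\rho\,\Gamma_{k-1}S_k.
\]
Omitted phases do not affect the supremum in \eqref{eq:Dh}. Indeed, its terms are nonincreasing from the first $k$ with $S_k=0$ onwards, and they vanish once $\Gamma_{k-1}=0$. Thus $D^h>\eps$ forces $|u-v|>1$ at some finite time.
\end{proof}

\subsection{General notation}
We write $x_+:=x\vee0$, and $z_{(1)}\le\dots\le z_{(n)}$ for the ordered coordinates of $z\in\mathbb R^n$. The states of a risk chain satisfy $0\le u\le\rho$ and $0<v\le\rho$, with $u>0$ when $n\ge1$. For $n\ge1$ we abbreviate:
\[
m:=u/n.
\]
A function of the state is written $f=(f_n(u,v))$. For $n\ge1$, the generators of the two kinds of phase are:
\begin{align*}
\LD f&=-v\partial_vf_n+n\,[f_{n-1}(u-m,v)-f_n],\\
\LC f&=-(u\partial_u+v\partial_v)f_n+n\,[f_{n-1}(u,v)-f_n].
\end{align*}
The \emph{uncensored chain} is the one consisting of a single, infinitely long, death phase. We allow it to start from any state. From $(n,u,v)$, the values taken by its third coordinate at the jump times are the order statistics of $n$ independent uniform points of $[0,v]$, met in decreasing order. At the jump belonging to $z_{(j)}$, the second coordinate falls from $jm$ to $(j-1)m$.

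\section{The uncensored chain and its scale functions}\label{sec:scale}

\begin{definition}
For a nondecreasing positive sequence $b=(b_j)_{j\ge1}$ and $x\in[0,\infty]$, the \emph{scale functions} $W^b_n$ are given by the recursion:
\begin{equation}\label{eq:recursion}
W_0^b(x):=1,\qquad W_n^b(x):=n\int_0^{x\wedge b_n}W^b_{n-1}(z)\,dz.
\end{equation}
When $b_j=y+(j-1)m$ with $y,m>0$, we write $W_n(x;y,m)$ for $W_n^b(x)$.
\end{definition}

Splitting according to the largest coordinate shows that $W_n^b(x)$ is the volume of
\[
\{z\in[0,x]^n:\ z_{(j)}\le b_j\text{ for }1\le j\le n\}.
\]

\begin{proposition}\label{prop:W}
Let $n\ge1$ and $x,y,m\in(0,\infty)$, and put $\ell_i:=x-y-im$. Then:
\begin{enumerate}[(i)]
\item $W_n(\infty;y,m)=y(y+nm)^{n-1}$.
\item $x^n-W_n(x;y,m)=\sum_{i=0}^{n-1}\binom niy(y+im)^{i-1}(\ell_i)_+^{n-i}$.
\item If $\ell_{n-1}\ne0$, then:
\[
\partial_mW_n(x;y,m)=n\sum_{1\le i\le n-1,\ \ell_i>0}i\binom{n-1}{i}y(y+im)^{i-1}\,W_{n-1-i}(\ell_i;m,m).
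\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Splitting according to the smallest coordinate gives
\[
W_n(\infty;y,m)=n\int_0^yW_{n-1}(\infty;z+m,m)\,dz.
\]
The derivative of $y(y+nm)^{n-1}$ in $y$ is $n(y+m)(y+nm)^{n-2}$, so the claim follows by induction.

(ii) Classify the points of $[0,x]^n$ which violate a constraint by the least $i$ with $z_{(i+1)}>y+im$. The $i$ lowest coordinates then contribute $W_i(\infty;y,m)$, and the others range freely over $(y+im,x]$.

(iii) Regard the volume as a function of $b_1<\dots<b_n$. Its partial derivative in $b_{i+1}$ vanishes if $b_{i+1}>x$. If $b_{i+1}<x$, it is the volume of the configurations with one coordinate equal to $b_{i+1}$, with $i$ coordinates below, and with $n-1-i$ coordinates above, all subject to their constraints. For our $b$ this is
\[
n\binom{n-1}{i}W_i(\infty;y,m)\,W_{n-1-i}(\ell_i;m,m).
\]
The partial derivatives are continuous, except when $b_n=x$, and $\partial_mb_{i+1}=i$.
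\end{proof}

The next result is where the nonnegativity of \eqref{eq:recursion} is used.

\begin{proposition}[Comparison]\label{prop:comparison}
Let $k\ge0$, $m\le m'$ and $y+km=y'+km'$, all of $y,y',m,m'$ being positive. Then for every $x>0$:
\[
W_k(x;y',m')\ge\frac{y'}{y}\,W_k(x;y,m).
\]
\end{proposition}

\begin{proof}
Let $b$ and $b'$ be the two sequences of constraints. For $j\le k$ we have $b_j-b_j'=(k+1-j)(m'-m)\ge0$. We claim that $R_j:=W_j^{b'}/W_j^b$ is nonincreasing on $(0,\infty)$ for $0\le j\le k$. This is clear for $j=0$. By \eqref{eq:recursion}, $R_j(x)$ is the average of $\one(z\le b_j')R_{j-1}(z)$ over $z\in(0,x\wedge b_j)$, taken with the positive weight $W_{j-1}^b(z)\,dz$. Such an average of a nonincreasing function is nonincreasing in $x$, which proves the claim. Hence $R_k(x)\ge R_k(\infty)=y'/y$, by Proposition~\ref{prop:W}(i).
\end{proof}

\begin{corollary}\label{cor:W}
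Let $n\ge2$, $m':=nm/(n-1)$, $0<x<1+nm$ and $x\neq1+(n-1)m$. Then:
\begin{equation}\label{eq:corW}
\partial_mW_n(x;1,m)\le n(n-1)\Big[W_{n-1}(x;1,m')-\one\big(x<1+(n-1)m\big)W_{n-1}(x;1,m)\Big].
\end{equation}
\end{corollary}

\begin{proof}
For $z\in[0,x]^{n-1}$ set $z_{(n)}:=x$. The bracket in \eqref{eq:corW} is the volume of those $z$ which obey the constraints belonging to $m'$, but have $z_{(i+1)}>1+im$ for some $i\in\{1,\dots,n-1\}$. Classify them by the least such $i$. With $\ell_i=x-1-im$, the bracket becomes:
\[
\sum_{1\le i\le n-1,\ \ell_i>0}\binom{n-1}{i}(1+im)^{i-1}\,W_{n-1-i}\Big(\ell_i;\frac{im}{n-1},m'\Big).
\]
For $k=n-1-i$ we have $im/(n-1)+km'=m+km$. So, by Proposition~\ref{prop:comparison}, the last factor is at least $\frac{i}{n-1}W_k(\ell_i;m,m)$. Now compare with Proposition~\ref{prop:W}(iii).
\end{proof}

Let $B_n(u,v)$ be the probability that the uncensored chain, started from $(n,u,v)$, ever visits $\{v-u\ge1\}$. Thus $B_n=1$ when $v-u\ge1$. When $v-u<1$, the description of the chain at the end of Section~\ref{sec:setting} gives $B_0=0$ and, for $n\ge1$:
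\begin{equation}\label{eq:B}
B_n(u,v)=1-\frac{W_n(v;1,m)}{v^n}=\sum_{i=0}^{n-1}T_i,\qquad T_i:=\binom ni\frac1v\,p_i^{i-1}(q_i)_+^{n-i}.
\end{equation}
Here $p_i:=(1+im)/v$ and $q_i:=1-p_i$. For $q_i>0$, differentiation in $p_i$ at fixed $v$ gives:
\begin{equation}\label{eq:zeta}
\frac{\partial T_i}{\partial p_i}=-\frac{\zeta_iT_i}{p_iq_i},\qquad \zeta_i:=(n-1)p_i-(i-1)=q_i(a+1)+p_ib,
\end{equation}
where, here and in the sequel:
\begin{equation}\label{eq:ab}
a:=\frac1m\qquad\text{and}\qquad b:=\frac{1+u-v}{m}.
\end{equation}
In particular $\zeta_i>0$.

\begin{proposition}\label{prop:B}
Let $n\ge1$, $v-u<1$ and $v\ne1+u-m$. Then $\LD B=0$. If moreover $n\ge2$ and $v\ge u-m$, then $\LC B\le0$, and for $n\ge3$ even:
\begin{equation}\label{eq:margin}
\LC B\le-\frac{n\,(v-u+m)\,(v-1-m)_+^{n-2}}{v^n}.
\end{equation}
\end{proposition}

\begin{proof}
We have
\[
1-B_{n-1}(u-m,v)=\one(v<1+u-m)\,W_{n-1}(v;1,m)/v^{n-1},
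\]
so $\LD B=0$ is the differentiated form of \eqref{eq:recursion}. Consequently:
\[
\LC B=-u\,\partial_uB_n-n\,[B_{n-1}(u-m,v)-B_{n-1}(u,v)].
\]
For $n\ge2$ the last bracket is $v^{1-n}$ times the bracket in \eqref{eq:corW}, taken at $x=v$. Also $-\partial_uB_n=\partial_mW_n/(nv^n)$. By Corollary~\ref{cor:W} the bracket is therefore at least $-\frac{v}{n-1}\partial_uB_n$, whence:
\[
\LC B\le\frac n{n-1}\,(v-u+m)\,\partial_uB_n.
\]
By \eqref{eq:zeta}, every $T_i$ is nonincreasing in $u$. Finally, $\partial_uT_1=-(n-1)(v-1-m)_+^{n-2}/v^n$ for $n\ge3$.
\end{proof}

\section{Convergence of the approximation}\label{sec:convergence}
Our bound on the exit probability will not depend on $h$, so that lower semicontinuity is all we require.

\begin{proposition}\label{prop:convergence}
For any sequence $h_r\downarrow0$, we have $\PP(D>\eps)\le\liminf_{r\to\infty}\PP(D^{h_r}>\eps)$.
\end{proposition}

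\begin{proof}
The supremum in \eqref{eq:D} may be restricted to the rationals and the atoms of $C_1$, so $D$ is measurable. Fix an outcome. Once $h$ is smaller than every positive gap between the finite values among $X_1,C_1,\dots,X_N,C_N$, rounding preserves all equalities and strict inequalities between these values. Then $\Sh^h(kh)=\Sh(kh)$ for all $k$.

Now fix $t\ge0$ and let $k=\lceil t/h\rceil$. Since $(k-1)h<t$, we have $\Gamma_{k-1}\ge\Gamma(t)$. Hence $D^h\ge\Gamma(t)|\Sh(kh)-S(kh)|$ for small $h$. By right-continuity, $\liminf_{h\downarrow0}D^h\ge\Gamma(t)|\Sh(t)-S(t)|$. Take the supremum over $t$ and apply Fatou's lemma.
\end{proof}

\section{Exit probabilities of risk chains}\label{sec:exit}
Subsection~\ref{sub:method} sets out the plan of the proof and Subsection~\ref{sub:aux} collects three elementary lemmas. The function which controls overestimation is introduced in Subsection~\ref{sub:A}. Subsections~\ref{sub:CA} and~\ref{sub:CB} deal with the censoring phases, and Subsection~\ref{sub:proof} assembles the results.

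\subsection{Method of proof and preliminary observations}\label{sub:method}
Let:
\[
\mathcal R:=\{(n,u,v):\ n\ge1,\ 0<u\le\rho,\ 0<v\le\rho,\ |u-v|<1\}.
\]
A risk chain can leave the strip $\{|u-v|<1\}$ in two ways only, both of them in a death phase. It may jump into $\{v-u\ge1\}$, where $B=1$, or it may drift onto the line $\{u-v=1\}$. We shall construct a nonnegative function $A$, which is at least $1$ on this line, and show that $(A+B)(\Xi)$ is a supermartingale until it first reaches $[1,\infty)$.

In the death phases $A$ and $B$ can be treated separately. In the censoring phases they cannot, and we argue as summarised in Table~\ref{table}.

\begin{table}[ht]
\caption{The treatment of the censoring phases.}\label{table}
\begin{tabular}{|l|l|}\hline
State in $\mathcal R$ & Argument\\\hline
$n=1$ & direct computation\\\hline
$n\ge2$, $v\ge u-m$ & $\LC B\le0$, and \eqref{eq:margin} absorbs $(\LC A)_+$\\\hline
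$n\ge2$, $v<u-m$, $4ab\ge n$ & $\LC A\le0$, and $\LC B\le0$ term by term\\\hline
$n\ge2$, $v<u-m$, $4ab<n$ & $A+B\ge1$, so the chain has been stopped\\\hline
\end{tabular}
\end{table}

\subsection{Auxiliary technical results}\label{sub:aux}
Apart from $\rho$, the notation of the following lemmas is local to each. Their proofs are in Appendix~\ref{app}.

\begin{lemma}\label{lem:kappa}
There exist $\kappa\in(2,4]$ and $u_*>1$ such that, with $f(u):=u\log(1+\kappa/(u-1))$ for $u>1$:
\begin{enumerate}[(i)]
\item $f$ decreases on $(1,u_*]$ and increases on $[u_*,\infty)$;
\item $(\kappa-1)\rho\le\kappa u_*$;
\item $\log(1+\kappa/\rho)-f(\rho\wedge u_*)/\rho\le-2/\rho^2$;
\item $\kappa\le2\rho/(\rho-2)$, if $\rho>2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:binomial}
Let $j\ge0$ and $k\ge2$ be integers, $n:=j+k+1$, $p=1-q\in(0,1)$ and $\zeta:=(n-1)p-j$. If $\zeta\ge1$ and $\zeta(\zeta-1)\ge npq$, then for all $\beta\in[0,1]$:
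\[
\Big(1+\frac\beta{n-1}\Big)^j\Big(1-\frac{\beta p}{(n-1)q}\Big)_+^{k-1}\le1-\frac{\beta\zeta}k.
\]
\end{lemma}

\begin{lemma}\label{lem:numerical}
For $a>1$ let $\gamma(a):=\dfrac{2a(a-1)}{(a+1)(4a-1)}$. Then:
\[
\gamma(a)\le\exp\Big(-\frac{4a^2}{4a-1}\Big)\ \text{ if }a\le\tfrac32,\qquad
\gamma(a)\le\exp\Big(-\frac{2(a+1)(a+2)}{4a^2+2a-3}\Big)\ \text{ if }a\ge\tfrac32.
\]
\end{lemma}

\subsection{The function $A$ and the death phases}\label{sub:A}
Fix $\kappa$, $u_*$ and $f$ as in Lemma~\ref{lem:kappa}. Define:
\[
\chi(u):=\begin{cases}0,&u\le1,\\[2pt] \dfrac{u-1}{u-1+\kappa},&1<u\le u_*,\\[8pt] e^{-f(u_*)/u},&u>u_*,\end{cases}
\qquad\qquad\varphi(u,v):=\Big(1+\frac\kappa v\Big)\chi(u).
\]
For $u>1$ we have $u\log\chi(u)=-f(u\wedge u_*)$. Hence on $(1,\infty)$ the function $\chi$ is continuously differentiable, $u\log\chi(u)$ is nondecreasing, and $\chi(u)\ge(u-1)/(u-1+\kappa)$. The last inequality may be rewritten as:
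\begin{equation}\label{eq:philower}
1-\varphi(u,v)\le\frac{\kappa\,(1+v-u)}{v\,(u-1+\kappa)},\qquad u>1.
\end{equation}
For $u-v\le1$ we now put:
\[
A_0:=\one(u>1),\qquad A_1:=\frac{(u-1)_+}{v},\qquad A_n:=\varphi^n\quad(n\ge2).
\]

\begin{proposition}\label{prop:A}
Each $A_n$ is bounded, and $A_n\ge1$ when $u-v=1$. Moreover, $A_N(\rho,\rho)\le e^{-2N\eps^2}$, and $\LD A\le0$ for $n\ge1$ and $u-v<1$.
\end{proposition}

\begin{proof}
As $v\ge u-1$, we have $\varphi\le1$ for $u\le u_*$, and $\varphi\le1+\kappa/(u_*-1)$ for $u>u_*$. For the same reason, if $u>1$, then:
\[
\varphi\ge\frac{(v+\kappa)(u-1)}{v\,(u-1+\kappa)}\ge A_1.
\]
So $A_n\le\varphi^n$ for all $n\ge1$. The boundary inequality follows from \eqref{eq:philower} and the definitions, and the bound at $(\rho,\rho)$ from Lemma~\ref{lem:kappa}(iii).

If $u\le1$, all the terms of $\LD A$ vanish. If $n=1$, then $\LD A=A_1+(0-A_1)=0$. Otherwise:
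\[
\LD A=n\big[A_{n-1}(u-m,v)-\varphi^{n-1}\chi(u)\big]\le n\Big(1+\frac\kappa v\Big)^{n-1}\big[\chi(u-m)^{n-1}-\chi(u)^n\big].
\]
This is nonpositive, because $\chi(z)^{z/m}$ is nondecreasing in $z>0$.
\end{proof}

\subsection{Censoring phases: the function $A$}\label{sub:CA}

\begin{proposition}\label{prop:CA}
Let $(n,u,v)\in\mathcal R$, with $n\ge2$ and $u\ne1$. If $\LC A>0$, then $n\ge3$, $v>u$ and:
\[
\LC A\le\frac{n\,(v-u)\,(v-1-m)_+^{n-2}}{v^n}.
\]
\end{proposition}

\begin{proof}
For $u<1$ we have $\LC A=0$, so let $u>1$. Then:
\begin{equation}\label{eq:LCA}
\LC A=n\varphi^{n-1}\Delta-2(\varphi-A_1)\one(n=2),\qquad \Delta:=1-\chi(u)-\Big(1+\frac\kappa v\Big)u\chi'(u).
\end{equation}
Since $\varphi\ge A_1$, we may assume that $\Delta>0$. Put $w:=u-1+\kappa$. For $u\le u_*$, a computation gives:
\begin{equation}\label{eq:Delta}
v\Delta=\frac{\kappa}{w^2}\big[vw-u(v+\kappa)\big]=\frac\kappa{w^2}\big[(\kappa-1)v-\kappa u\big].
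\end{equation}

We show first that $u<u_*$. At $u=u_*$ we have $\Delta\le0$, by \eqref{eq:Delta}, Lemma~\ref{lem:kappa}(ii) and $v\le\rho$. For $u\ge u_*$ and $z:=f(u_*)/u$, the sign of $\Delta$ is that of $(e^z-1)/z-1-\kappa/v$, and this expression decreases in $u$. So $\Delta\le0$ for all $u\ge u_*$, as required. Thus \eqref{eq:Delta} applies, and $v\varphi=(u-1)(v+\kappa)/w$.

Suppose $n=2$, and let $y:=1+v-u\in(0,v)$, so that $v+\kappa=w+y$. Then $v\Delta=\kappa[\kappa y-(w+y)]/w^2$ and $v(\varphi-A_1)=(u-1)y/w$. By the inequality of the means, and since $\kappa\le4\wedge w$:
\[
(w+y)\,v\Delta\le\frac{\kappa}{w^2}\cdot\frac{\kappa^2y^2}{4}\le y^2\le vy.
\]
Multiplying by $(u-1)/(wv^2)$ gives $\varphi\Delta\le\varphi-A_1$, that is, $\LC A\le0$.

Suppose now $n\ge3$. Let $d:=v-u$ and $c:=(u-1)v/u$. From \eqref{eq:Delta}, $\Delta>0$ and $\kappa\le4$ we obtain:
\[
v\varphi<c\qquad\text{and}\qquad u/3<d<1.
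\]
In particular $u<3$ and $u-1<c<2(u-1)$. In the product $v\Delta=\frac\kappa w\cdot\frac{(\kappa-1)d-u}{w}$, both factors are positive and increase with $\kappa$. Therefore:
\[
v\Delta\le\frac{4(3d-u)}{(u+3)^2}\le\frac{d\,(3-u)}{3u},
\]
where we have used $d<1$ and $(u+3)^2\ge12u$. It follows that:
\begin{equation}\label{eq:cDelta}
c\,v\Delta\le\frac{2d}3\Big(4-u-\frac3u\Big)\le\frac{2(4-2\sqrt3)}3\,d<\frac de.
\end{equation}
On the other hand, $d/u>1/3\ge1/n$, so:
\[
v-1-m=c+\frac du-\frac un>c-\frac{u-1}n>c\Big(1-\frac1n\Big).
\]
Hence $c^{n-2}\le e\,(v-1-m)^{n-2}$. Together with \eqref{eq:LCA} and \eqref{eq:cDelta}, this yields
\[
\LC A\le\frac{n\,c^{n-1}v\Delta}{v^n}\le\frac{n\,d\,(v-1-m)^{n-2}}{v^n}.\qedhere
\]
\end{proof}

\subsection{Censoring phases: the case $v<u-m$}\label{sub:CB}
Recall the notation \eqref{eq:ab}, in which the condition $v<u-m$ reads $b>a+1$.

\begin{proposition}[$4ab\ge n$]\label{prop:large}
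Let $(n,u,v)\in\mathcal R$, with $n\ge2$, $v<u-m$ and $4ab\ge n$. Then $\LC B\le0$.
\end{proposition}

\begin{proof}
Let $\widetilde T_0,\dots,\widetilde T_{n-2}$ be the terms of $B_{n-1}(u,v)$ in \eqref{eq:B}, and put $\widetilde T_{n-1}:=0$. It suffices to show that for each $i$:
\begin{equation}\label{eq:termwise}
n\widetilde T_i\le nT_i+(u\partial_u+v\partial_v)T_i.
\end{equation}
Drop the index from $p_i$, $q_i$ and $\zeta_i$. Put $j:=i-1$, $k:=n-i$ and $\beta:=1-1/(vp)\in[0,1)$. In $\widetilde T_i$ the number $p$ is replaced by $p\,(1+\beta/(n-1))\ge p$. Hence, if $q\le0$, both sides of \eqref{eq:termwise} vanish (note that $q_{n-1}<0$ here, so $T_i$ is differentiable).

Let then $q>0$, so that $k\ge2$. The operator $u\partial_u+v\partial_v$ sends both $1/v$ and $p$ to $-1/v$. By \eqref{eq:zeta} and the identity $(n-1)q=k-\zeta$, the right-hand side of \eqref{eq:termwise} equals:
\[
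T_i\Big(n-1+\frac{(1-\beta)\zeta}{q}\Big)=\frac{T_i}q\,(k-\beta\zeta).
\]
As $n\binom{n-1}i=k\binom ni$, the left-hand side equals:
\[
\frac{T_i}q\,k\Big(1+\frac\beta{n-1}\Big)^j\Big(1-\frac{\beta p}{(n-1)q}\Big)_+^{k-1}.
\]
For $i=0$ we have $\beta=0$, and the two sides agree. For $i\ge1$ we apply Lemma~\ref{lem:binomial}. Its hypotheses hold, since $\zeta=q(a+1)+pb>1$ and, by the Cauchy--Schwarz inequality:
\begin{align*}
\zeta(\zeta-1)&=\big(q(a+1)+pb\big)\big(p(b-1)+qa\big)\\
&\ge pq\Big(\sqrt{(a+1)(b-1)}+\sqrt{ab}\Big)^2\ge4ab\,pq\ge npq.
\end{align*}
The penultimate step uses $b>a+1$.
\end{proof}

\begin{proposition}[$4ab<n$]\label{prop:small}
Let $(n,u,v)\in\mathcal R$, with $v<u-m$ and $4ab<n$. Then $A_n+B_n\ge1$.
\end{proposition}

\begin{proof}
Put $H:=v/m$ and $d:=n-H=b-a$. Since $m<u-v<1$, we have $1<d<a$. In particular $b>2$, $n>8$ and $u=n/a>4b>8$. We show that $1-A_n\le\gamma(a)\le B_n$, with $\gamma$ as in Lemma~\ref{lem:numerical}.

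By Lemma~\ref{lem:kappa}(iv) and $u\le\rho$, we have $\kappa\le2u/(u-2)$, whence $\kappa/(u-1+\kappa)\le2/(u-1)$. Bernoulli's inequality and \eqref{eq:philower} now give:
\[
1-A_n\le\frac{2n(1+v-u)}{v(u-1)}=\frac{2na(a-d)}{(n-d)(n-a)}\le\frac{2a(a-d)}{n-b}\le\frac{2a(a-d)}{b\,(4a-1)}\le\gamma(a).
\]

If $a\le3/2$, we keep only the first term of \eqref{eq:B}. By Lemma~\ref{lem:numerical}:
\[
B_n\ge T_0=\Big(1-\frac aH\Big)^n\ge\exp\Big(-\frac{an}{n-b}\Big)\ge\exp\Big(-\frac{4a^2}{4a-1}\Big)\ge\gamma(a).
\]

If $a>3/2$, put $K:=2(a+1)$, and note that $H-K=n-a-b-2>4ab-a-b-2>0$. Run the uncensored chain from $(n,u,v)$. Let $E$ be the event that all of its jumps occur while the third coordinate exceeds $Km$. Then $\PP(E)=(1-K/H)^n$.

On $E$ the chain enters $\{v-u\ge1\}$, at the latest by its last jump. The state of first entrance has the form $(r,rm,xm)$, where $x>K$ and $r>x-a-1=x-K/2$. From such a state the conditional probability of $E$ is:
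\[
(1-K/x)^r\le(1-K/x)^{x-K/2}\le e^{-K},
\]
since $-\log(1-z)\ge z/(1-z/2)$ on $[0,1)$. By the strong Markov property, $(1-K/H)^n\le e^{-K}B_n$. The trapezoidal bound $\log\frac H{H-K}\le\frac K2\big(\frac1H+\frac1{H-K}\big)$ then yields:
\[
-\log B_n\le\frac K2\Big(\frac dH+\frac{d+K}{H-K}\Big)\le\frac{2(a+1)(b+1)}{4ab-a-b-2}\le\frac{2(a+1)(a+2)}{4a^2+2a-3}.
\]
The last step holds because the preceding quotient decreases in $b$, and $b>a+1$. Lemma~\ref{lem:numerical} again gives $B_n\ge\gamma(a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}
Consider a state of $\mathcal R$ with $A_n+B_n<1$ and $v\ne1+u-m$. By Propositions~\ref{prop:B} and~\ref{prop:A}, $\LD(A+B)\le0$. We check, following Table~\ref{table}, that also $\LC(A+B)\le0$ when $u\ne1$.

If $n=1$, then $A_1+B_1=((u-1)_++(v-1)_+)/v$ and $A_0+B_0=\one(u>1)$. Therefore:
\begin{equation}\label{eq:n1}
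\LC(A+B)=\one(u>1)\Big(1-\frac uv\Big)-\one(v>1)\le0,
\end{equation}
as the first term is positive only if $v>u>1$. If $n\ge2$ and $v\ge u-m$, combine Propositions~\ref{prop:B} and~\ref{prop:CA}. If $n\ge2$ and $v<u-m$, then $4ab\ge n$ by Proposition~\ref{prop:small}, and Propositions~\ref{prop:CA} and~\ref{prop:large} apply.

Now let $\Xi$ be any risk chain. Put $M:=(A+B)(\Xi)$, and let $\tau$ be the first time at which $M\ge1$. By Subsection~\ref{sub:method} and Proposition~\ref{prop:A}, $\tau$ is no later than the exit time from the strip, and $M$ is bounded up to time $\tau$. If $n$ reaches $0$ before $\tau$, then $u\le1$, and $M$ equals zero from then on. While $n\ge1$ and up to time $\tau$, the path of $M$ is absolutely continuous between the jumps of $\Xi$. The chain spends zero time on $\{v=1+u-m\}$ and, during censoring phases, zero time on $\{u=1\}$.

By Dynkin's formula, applied phase by phase, $(M_{s\wedge\tau})_{s\ge0}$ is thus a nonnegative supermartingale. Hence:
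\begin{equation}\label{eq:exit}
\PP(|u_s-v_s|\ge1\text{ for some }s\ge0)\le\PP(\tau<\infty)\le A_N(\rho,\rho)+B_N(\rho,\rho).
\end{equation}

It remains to estimate $B_N(\rho,\rho)$. Let $U_1,\dots,U_N$ be independent and uniform on $[0,1]$. By \eqref{eq:B} and the reflection $U_i\mapsto1-U_i$:
\[
B_N(\rho,\rho)=\PP\Big(\max_j\Big(U_{(j)}-\frac{j-1}N\Big)>\eps\Big)=\PP\Big(\max_j\Big(\frac jN-U_{(j)}\Big)>\eps\Big).
\]
On the last event, the uncensored chain started from $(N,\rho,\rho)$, with jumps at the levels $\rho U_i$, reaches the line $\{u-v=1\}$. Until then $A(\Xi)$ is a supermartingale, by Proposition~\ref{prop:A}. Therefore:
\begin{equation}\label{eq:onesided}
B_N(\rho,\rho)\le A_N(\rho,\rho)\le e^{-2N\eps^2}.
\end{equation}
Propositions~\ref{prop:embedding} and~\ref{prop:convergence}, together with \eqref{eq:exit} and \eqref{eq:onesided}, give $\PP(D>\eps)\le2e^{-2N\eps^2}=2e^{-2\lambda^2}$.

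As for sharpness, take $S$ continuous and $C_1=\infty$. By Kolmogorov's limit theorem, $\PP(\sqrt ND>\lambda)$ tends to $2\sum_{k\ge1}(-1)^{k-1}e^{-2k^2\lambda^2}$ as $N\to\infty$. This limit is asymptotic to $2e^{-2\lambda^2}$ as $\lambda\to\infty$. \qed

\section{Illustrations and concluding remarks}\label{sec:illustrations}

\subsection{Examples}
The first example turns Theorem~\ref{thm:main} into confidence bands which are valid at every sample size. The second shows that censoring can be harmful to a one-sided error.

\begin{example}\label{ex:band}
Let $\alpha\in(0,1)$. If the design of a study guarantees that $\Gamma(T)\ge g>0$, then with probability at least $1-\alpha$:
\[
\sup_{t\le T}|\Sh(t)-S(t)|\le\frac1g\sqrt{\frac{\log(2/\alpha)}{2N}}.
\]
For $N=1000$, $g=0.8$ and $\alpha=0.05$, the right-hand side is less than $0.054$.

If nothing is known about $\Gamma$, put $R(t):=\#\{i:Z_i>t\}/N$ and $\eps:=\sqrt{\log(3/\alpha)/(2N)}$. By \eqref{eq:onesided} and the quantile transformation, outside an event of probability at most $\alpha/3$ we have $R(t)-\eps\le\PP(Z_1>t)\le\Gamma(t)S(t)$ for all $t$. If in addition $D\le\eps$, then $(R-\eps)|\Sh-S|\le\eps S$. So, with probability at least $1-\alpha$, simultaneously for all $t$ with $R(t)>2\eps$:
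\[
\Sh(t)\Big(1-\frac\eps{R(t)}\Big)\le S(t)\le\Sh(t)\Big(1+\frac\eps{R(t)-2\eps}\Big).
\]
\end{example}

\begin{example}\label{ex:increase}
Let $N=2$ and $\eps<1/2$, and let $X_1$ be uniform on $[0,1]$. Suppose that $C_1=\infty$ with probability $g\in(2\eps,1)$, and that $C_1=t_0\in(\eps,1)$ otherwise. The event $\{\sup_t\Gamma(t)(\Sh(t)-S(t))>\eps\}$ occurs if nobody dies by time $t_0$. It also occurs if one individual dies by then and the other is censored. As $t_0\downarrow\eps$ and $g\downarrow2\eps$, the total probability of these two cases tends to:
\[
(1-\eps)^2+2\eps(1-\eps)(1-2\eps).
\]
This exceeds $B_2(\rho,\rho)=(1-\eps)^2+\eps(1-2\eps)$, the probability of the same event without censoring.
\end{example}

\subsection{Concluding remarks}\label{sub:concluding}
(1) Tail conventions. Theorem~\ref{thm:main} remains true if, for $t>\max_iZ_i$, the value $\Sh(t)$ is replaced by any number in $[0,\Sh(t)]$, for instance by $0$. Indeed, the weighted error at such $t$ is then at most $\Gamma(t)(\Sh(t)\vee S(t))$. The arguments of Propositions~\ref{prop:embedding} and~\ref{prop:convergence} show that it is enough to count, as an exit, also the arrival of the chain in $\{n=0,\ u\vee v>1\}$. So we replace $A_0+B_0$ inside the strip by $\one(u\vee v>1)$. This leaves $\LD(A+B)$ unchanged, and it affects $\LC(A+B)$ only for $n=1$. There \eqref{eq:n1} becomes
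\[
\one(u\vee v>1)-\one(u>1)\,\frac uv-\one(v>1),
\]
which is still nonpositive.

\noindent (2) One-sided errors. Propositions~\ref{prop:CA} and~\ref{prop:small} rely on the chain being stopped at both edges of the strip. The proof therefore gives the bound $2e^{-2\lambda^2}$ for the two-sided error, but not the bound $e^{-2\lambda^2}$ for each side separately. We leave that question open.

\appendix
\section{Proofs of lemmas from Subsection~\ref{sub:aux}}\label{app}

\begin{proof}(Of Lemma~\ref{lem:kappa}.)
For $\kappa\ge2$, and with $t=u-1$, we have:
\[
f'(u)=\log\Big(1+\frac\kappa t\Big)-\frac{\kappa(t+1)}{t(t+\kappa)},\qquad f''(u)=\frac{\kappa\,[\kappa-(\kappa-2)t]}{t^2(t+\kappa)^2}.
\]
If $\kappa>2$, then $f'$ first increases from $-\infty$ and afterwards decreases to $0$. So it has a unique zero $u_\kappa$, and (i) holds with $u_*=u_\kappa$. Moreover $f''(u_\kappa)>0$, that is:
\begin{equation}\label{eq:second}
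(\kappa-2)(u_\kappa-1)<\kappa.
\end{equation}
In particular $u_\kappa$ depends continuously on $\kappa$. If $\kappa=2$, then $f'<0$ everywhere, whence $u_\kappa\to\infty$ as $\kappa\downarrow2$. If $\kappa=4$, then $f'(2)=\log5-8/5>0$, whence $u_4<2$. Put $\rho_\kappa:=\kappa u_\kappa/(\kappa-1)$.

Suppose first that $\rho\ge\rho_4$. Choose $\kappa\in(2,4]$ with $\rho_\kappa=\rho$, so that (ii) holds with equality and $\rho>u_*$. Put $p:=(u_*-1)/\rho$ and $p':=u_*/\rho=p+\eps=1-1/\kappa$. Then:
\[
1+\frac\kappa\rho=\frac{1-p}{1-p'}\qquad\text{and}\qquad1+\frac\kappa{u_*-1}=\frac{p'(1-p)}{p(1-p')}.
\]
Hence the left-hand side of (iii) equals
\[
-p'\log\frac{p'}p-(1-p')\log\frac{1-p'}{1-p},
\]
which is at most $-2(p'-p)^2=-2\eps^2$ by Pinsker's inequality. Further, \eqref{eq:second} is equivalent to $p<1/2$. Thus $1/\kappa=1-p-\eps>1/2-\eps$, which gives (iv).

Suppose next that $\rho<\rho_4$, and choose $\kappa=4$. Then (ii) is clear, and so is (iv), because $\rho_4<8/3$. If $\rho\le u_*$, then $\eps>1/2$, and (iii) asserts that:
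\[
g(\eps):=\log\frac{(1+4\eps)(1-\eps)}{1+3\eps}+2\eps^2\le0.
\]
On $[1/2,1)$ we have
\[
g''(\eps)=4-(1-\eps)^{-2}-(\eps+\tfrac14)^{-2}+(\eps+\tfrac13)^{-2}<0.
\]
Also $g(3/5)=\log(17/35)+18/25<-0.0021$ and $g'(3/5)=3/595$. By concavity, $g<-0.0021+\frac25\cdot\frac3{595}<0$ on $[1/2,1)$.

Finally, if $u_*<\rho<\rho_4$, then (iii) asserts that $\log(1+4\eps)-f(u_*)\eps+2\eps^2\le0$. This function of $\eps$ is convex on $[1/4,\infty)$, which contains $[1/\rho_4,1/u_*]$. It is nonpositive at both endpoints of the latter interval, by the two cases already treated.
\end{proof}

\begin{proof}(Of Lemma~\ref{lem:binomial}.)
Put $\omega:=(n-1)q=k-\zeta$, so that $0<\omega\le k-1$. The right-hand side of the inequality is positive, so we may assume $0<\beta p<\omega$. We use the bounds $\log(1+x)\le x-\frac{x^2}{2(1+x)}$ for $x\ge0$, and $\log(1-x)\le-x-\frac{x^2}2$ for $0\le x<1$. Since $(k-1)p-jq=\zeta-p$, the logarithm of the left-hand side is at most:
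\[
-\frac{\beta(\zeta-p)}{\omega}-\frac{\beta^2}{2\omega}\Big(\frac{jq}n+p^2\Big).
\]
By the trapezoidal bound, followed by the convexity of $\beta\mapsto1/(k-\beta\zeta)$:
\[
-\log\Big(1-\frac{\beta\zeta}k\Big)\le\frac{\beta\zeta}2\Big(\frac1k+\frac1{k-\beta\zeta}\Big)\le\frac{\beta\zeta}k+\frac{\beta^2\zeta^2}{2k\omega}.
\]
Add the two estimates and multiply by $\omega/\beta$. It then suffices to show that:
\[
p-\frac{\zeta^2}k+\frac\beta2\Big(\frac{\zeta^2}k-\frac{jq}n-p^2\Big)\le0.
\]
The left-hand side is affine in $\beta$. At $\beta=0$ the inequality reads $\zeta^2\ge pk$. At $\beta=1$, on substituting $j=np-p-\zeta$, it reads $\zeta^2\ge pk+q(p+\zeta)k/n$. Both hold, because $k\le n$ and $pk+q(p+\zeta)=npq+\zeta\le\zeta^2$.
\end{proof}

\begin{proof}(Of Lemma~\ref{lem:numerical}.)
For $1<a\le3/2$ we have $\gamma(a)\le\frac23\cdot\frac15<e^{-9/5}$, whereas $4a^2/(4a-1)\le9/5$.

For $a\ge3/2$ put $t:=1/a\le2/3$. Then $\log(1-t/4)\ge-3t/10$, and $\log\frac{1+t}{1-t}\ge2t+\frac23t^3\ge\frac52t-\frac16$. Hence:
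\[
-\log\gamma(a)=\log2+\log\Big(1-\frac t4\Big)+\log\frac{1+t}{1-t}\ge\log2-\frac16+\frac{11}5t\ge\frac12+\frac{13}6t.
\]
On the other hand, $4+2t-3t^2\ge4$, so that:
\[
\frac{2(a+1)(a+2)}{4a^2+2a-3}=\frac12+\frac{t\,(5+11t/2)}{4+2t-3t^2}\le\frac12+\frac{13}6t.\qedhere
\]
\end{proof}

\end{document}
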